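\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{result}[theorem]{Result}
\newenvironment{proof}{\noindent{\bf Proof}\hspace{0.5em}}{\null\hfill$\square$\par\medskip}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fqqq}{\mathbb F_{q^3}}
\newcommand{\K}{\mathbb K}
\newcommand{\PG}{{\rm PG}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\si}{\Sigma_\infty}
\newcommand{\li}{\ell_\infty}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathcal C}
\renewcommand{\S}{\mathcal S}
\newcommand{\XI}{\textup{[X1]}}
\newcommand{\XII}{\textup{[X2]}}

\begin{document}

\title{A short proof of the characterisation of\\ $\Fq$-conics of $\PG(2,q^3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Keywords: Bruck-Bose representation, $\Fq$-conics, normal rational curves, partial fractions.\\
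AMS code: 51E20

\begin{abstract}
Barwick, Jackson and Wild characterised the normal rational curves of $\PG(6,q)$ that represent $\Fq$-conics of $\PG(2,q^3)$ in the Bruck-Bose representation as the 3-special ones. We give a short proof, based on partial fractions and one double count. The original statement overlooks two degenerate types of curve. We exclude these, and show by example that this is necessary. The same proof gives the characterisation that those authors conjectured for $\PG(2,q^n)$, with the corresponding correction.
\end{abstract}

\section{Introduction}

An \emph{$\Fq$-conic} of $\PG(2,q^n)$ is the image of a non-degenerate conic of $\PG(2,q)$ under an element of $\PGL(3,q^n)$. For $n=2$, Quinn \cite{quinn} proved that these sets become normal rational curves in the Bruck-Bose representation. Barwick, Jackson and Wild \cite{baer,special} identified the curves that arise by their position relative to the transversal lines of the spread.

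In \cite{BJW} the same authors treated $n=3$. They give each point at infinity a weight 1, 2 or 3, and call a normal rational curve \emph{3-special} if its points at infinity have total weight 6 and satisfy a condition on their Frobenius orbits (Definition~\ref{def-special} below). Their proof passes through the Bose representation in $\PG(8,q)$, distinguishes eleven positions of an $\Fq$-conic, and then classifies the 3-special curves and treats each dimension separately. The purpose of this article is to prove their characterisation directly, in the following form.

\begin{theorem}\label{thm-main}
Let $q\geq8$, and represent $\PG(2,q^3)$ in $\PG(6,q)$ by means of a regular 2-spread $\S$ of a hyperplane $\si$. Every $\Fq$-conic corresponds to a normal rational curve. An $r$-dimensional normal rational curve $\N$ corresponds to an $\Fq$-conic if and only if it is 3-special and is of neither of the following types.
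\begin{itemize}
\item[\XI] $r=2$, and the plane of $\N$ meets $\si$ in a line of a spread plane.
\item[\XII] $r=6$, and $\N$ meets $\si$ twice at a point of a transversal line without being tangent to that line.
\end{itemize}
\end{theorem}

The bound $q\geq8$ is the one under which 3-special curves are defined in \cite{BJW}. Theorem~\ref{thm-main} is \cite[Theorem 1.2]{BJW}, except that types \XI\ and \XII\ are not excluded there. They must be: Section~\ref{sec-ex} gives a 3-special curve of each type that represents no $\Fq$-conic, so the original statement is false if read literally. The two statements agree if it is understood that the curve does not lie within a line of $\PG(2,q^3)$, and that a repeated point on a transversal line means tangency to that line.

We describe a curve by two rational functions $x(t),y(t)$, its affine coordinates in $\PG(2,q^3)$. Its coordinates in $\PG(6,q)$ are then $1,x,y$ and their conjugates, and partial fractions show that a conic gives a normal rational curve. A double count shows that, apart from the tangency issue in \XII, total weight 6 means that $x$ and $y$ have a common denominator of degree 2.

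The closest earlier arguments concern $\Fq$-sublines. These were shown to give normal rational curves by Barwick and Jackson \cite{BJ}, and the degree was determined for all $n$ by Lavrauw and Zanella \cite{LZ}. We use the coordinates of Rottey, Sheekey and Van de Voorde \cite{RSV}. We also borrow from their treatment of sublines the device of clearing a denominator with its conjugates and evaluating at the roots. As noted in \cite[Section 4.3]{BJW}, Barwick and Jackson had earlier used coordinates for conics in exterior subplanes. From \cite{BJW} we use only definitions.

Section~\ref{sec-prelim} sets up coordinates and parametrisations. Section~\ref{sec-special} recalls the definition of 3-special and carries out the double count. Section~\ref{sec-main} proves Theorem~\ref{thm-main} and gives the two examples, and Section~\ref{sec-conc} deals with general $n$.

\section{Preliminaries}\label{sec-prelim}

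Throughout, $q\geq8$. We extend subspaces and curves to the algebraic closure $\K$ of $\Fq$, and call points and vectors \emph{real} if they are defined over $\Fq$.

An \emph{$r$-dim nrc} ($r$-dimensional normal rational curve) consists of the points $A_0+tA_1+\cdots+t^rA_r$, $t\in\Fq\cup\{\infty\}$, where $A_0,\ldots,A_r$ are independent real vectors and $t=\infty$ gives $A_r$. Any $r+1$ of its points are independent. Its extension is obtained by allowing $t\in\K$. We need one classical fact.

\begin{result}\label{res-unique}{\rm\cite[Theorem 21.1.1]{H}}
If $q\geq r+2$, then any $r+3$ points of $\PG(r,q)$, no $r+1$ in a hyperplane, lie on exactly one $r$-dim nrc.
\end{result}

Applied over the finite extensions of $\Fq$, this shows that $r+3$ points also determine the extension of the curve.

\subsection{The Bruck-Bose representation}

We write the representation of Andr\'e \cite{andre} and Bruck and Bose \cite{BB} in the coordinates of \cite[Section 1.3]{RSV}. Let $g,g^q,g^{q^2}$ be the transversal lines of $\S$. Two vectors over $\Fqqq$ spanning $g$, their conjugates, and a real vector outside $\si$ form a basis of $\K^7$. In this basis we write a vector as $(v_0;v_1;v_2;e)$, with three \emph{blocks} $v_i\in\K^2$. Then $\si$ has equation $e=0$, and $g^{q^i}$ consists of the points at infinity whose only non-zero block is block $i$. The Frobenius map shifts the blocks cyclically:
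$$\sigma(v_0;v_1;v_2;e)=(v_2^q;v_0^q;v_1^q;e^q).$$
So the real vectors are $(v;v^q;v^{q^2};e)$ with $v\in\Fqqq^2$ and $e\in\Fq$.

The affine point $(v,1)$ of $\PG(2,q^3)$ is represented by $(v;v^q;v^{q^2};1)$. The point $(v,0)$ of the line at infinity $\li$ is represented by the spread plane whose extension consists of the points $(\lambda_0v;\lambda_1v^q;\lambda_2v^{q^2};0)$, $\lambda_i\in\K$. The lines other than $\li$ are represented by the 3-spaces that meet $\si$ in a spread plane. As usual, a curve of $\PG(6,q)$ \emph{corresponds} to a subset of $\PG(2,q^3)$ if their affine points match under this representation.

\subsection{Parametrisations}

For a non-zero polynomial $f$, let $L(f)=\{p/f : p\in\K[t],\ \deg p\leq\deg f\}$. By partial fractions, $L(f)$ has a basis consisting of $1$ and those functions $(t-\theta)^{-j}$, $j\geq1$, for which $(t-\theta)^j$ divides $f$. Hence
\begin{equation}\label{eq-pf}
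L(f)+L(\tilde f)=L({\rm lcm}(f,\tilde f)).
\end{equation}

Let $z=(x,y)$ be a non-constant pair of rational functions in $\Fqqq(t)$, both finite at $t=\infty$, and let $c$ be their monic least common denominator. Write $z_i$ and $c_i$ for the results of raising all coefficients of $z$ and $c$ to the power $q^i$. Put
$$\nu=(z_0;z_1;z_2;1),\qquad h={\rm lcm}(c_0,c_1,c_2)\in\Fq[t].$$
Thus $h$ is the least common denominator of the coordinates of $\nu$. As $t$ runs over $\Fq\cup\{\infty\}$, and with denominators cleared at the poles, $\nu$ traces a set $\N_z$ in $\PG(6,q)$ and $(x,y,1)$ traces a set $\C_z$ in $\PG(2,q^3)$. For these $t$, each $z_i$ is finite exactly when $z$ is, and then $z_i(t)=z(t)^{q^i}$. So \emph{$\N_z$ corresponds to $\C_z$}.

\begin{lemma}\label{lem-param}
\begin{enumerate}
\item The nrcs not contained in $\si$ are the sets $\N_z$ for which the seven coordinates of $\nu$ span $L(h)$. Such a curve has dimension $\deg h$.
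\item The $\Fq$-conics are the sets $\C_z$ for which $\deg c=2$ and $x,y,1$ span $L(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Vectors $A_0,\ldots,A_r$ are independent exactly when the coordinates of $\sum t^jA_j$ span the polynomials of degree at most $r$. So if the coordinates of $\nu$ span $L(h)$, then $h\nu$, whose coefficient vectors are real, parametrises an nrc of dimension $\deg h$.

Conversely, an $r$-dim nrc not in $\si$ has at most $r<q+1$ points in $\si$. After a change of parameter in $\PGL(2,q)$ we may assume that $A_r$ is affine, and that the last coordinate of $\sum t^jA_j$ is monic of degree $r$. Dividing by this coordinate gives a vector of the form $\nu$. The seven polynomials have no common factor, as their span contains $1$. So the last one is $h$, and the coordinates of $\nu$ span $L(h)$.

Part 2 is the same argument for the curves $A_0+tA_1+t^2A_2$, $t\in\Fq\cup\{\infty\}$, with $A_0,A_1,A_2$ a basis of $\Fqqq^3$. These curves are the $\Fq$-conics.
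\end{proof}

\subsection{Points at infinity}

Let $\N_z$ be an nrc as in Lemma~\ref{lem-param}. Its points at infinity are $P_\theta=(h\nu)(\theta)$, for the roots $\theta\in\K$ of $h$. Distinct roots give distinct points, and $\sigma(P_\theta)=P_{\theta^q}$. The point $P_\theta$ is counted $m$ times, where $m$ is the multiplicity of $\theta$ in $h$. The tangent at $P_\theta$ is spanned by $(h\nu)(\theta)$ and $(h\nu)'(\theta)$.

Let $m_i$ be the multiplicity of $\theta$ in $c_i$, so that $m=\max m_i$. Block $i$ of $h\nu$ is $hz_i$. It vanishes at $\theta$ to order exactly $m-m_i$ if $m_i>0$, and to order at least $m$ if $m_i=0$. Therefore
\begin{align}
&\text{block $i$ of $P_\theta$ is non-zero if and only if $m_i=m$;}\label{eq-point}\\
&\text{when $m=2$, block $i$ vanishes along the tangent if and only if $m_i=0$.}\label{eq-tangent}
\end{align}
Call a root $\theta$ of $h$ \emph{visible} if block 0 of $P_\theta$ is non-zero. By (\ref{eq-point}), this means that $\theta$ has the same multiplicity in $c$ as in $h$.

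\section{3-special normal rational curves}\label{sec-special}

The following is \cite[Definitions 5.1 and 5.2]{BJW}.

\begin{definition}\label{def-special}
For a point $P$ of the extension of $\si$, the {\sf weight} $w(P)$ is the least number of transversal lines whose span contains $P$, and $o(P)$ is the length of the orbit of $P$ under $\sigma$. Put $s(P)=1$ if some extended spread plane contains $P$, and $s(P)=2$ if none does. Then $P$ is {\sf $\S$-good} when $w(P)o(P)=3s(P)$.

An nrc not contained in $\si$ is {\sf 3-special} when its points at infinity, listed with multiplicity, are all $\S$-good and have total weight $6$.
\end{definition}

In \cite{BJW} the points are taken over $\mathbb F_{q^6}$. This makes no difference, since $o(P)$ divides 6 when $P$ is $\S$-good. In our coordinates, $w(P)$ is the number of non-zero blocks of $P$.

\begin{lemma}\label{lem-count}
Let $\N_z$ be an nrc as in Lemma~\ref{lem-param}. If the orbit of a root $\theta$ of $h$ under $\theta\mapsto\theta^q$ contains exactly $k$ visible roots, then
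$$w(P_\theta)\,o(P_\theta)=3k.$$
In particular $k\geq1$. The total weight of the points at infinity is three times the total multiplicity of the visible roots.
\end{lemma}

\begin{proof}
Write the points in the orbit of $P_\theta$ as the rows of an array with three columns, one for each block. The map $\sigma$ permutes both the rows and the columns cyclically. So every row has $w(P_\theta)$ non-zero blocks and every column has $k$, which gives the equation. Since $h\in\Fq[t]$, the multiplicity $m$ is constant on each orbit. Multiplying the equation by $m$ and summing over the orbits gives the last statement.
\end{proof}

\section{Characterising $\Fq$-conics}\label{sec-main}

\subsection{From $\Fq$-conics to 3-special curves}

\begin{lemma}\label{lem-forward}
Every $\Fq$-conic corresponds to a 3-special nrc which is not of type \XI\ or \XII.
\end{lemma}

\begin{proof}
Write the conic as $\C_z$, where $\deg c=2$ and $x,y,1$ span $L(c)$. By conjugation, $1$ and the entries of $z_i$ span $L(c_i)$. By (\ref{eq-pf}), the coordinates of $\nu$ span $L(c_0)+L(c_1)+L(c_2)=L(h)$. So $\N_z$ is an nrc.

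Either all the quadratics $c_i$ have simple roots, or all are squares. So at each root of $h$ we have $m\leq2$, and every $m_i$ is $0$ or $m$. Hence the visible roots are exactly the roots of $c$, and the total weight is 6 by Lemma~\ref{lem-count}. Also, by (\ref{eq-point}) and (\ref{eq-tangent}), a block that vanishes at a repeated point vanishes along the tangent there. This rules out \XII. Type \XI\ is ruled out because the affine points of $\C_z$ are not collinear.

Now take an orbit of points at infinity, with $k\in\{1,2\}$ visible roots. By Lemma~\ref{lem-count}, its points are $\S$-good provided that $s=k$. The extended spread plane representing $(v,0)$ is fixed by $\sigma$, so it contains all of the orbit or none of it. Since $\sigma$ shifts the blocks, it contains the orbit exactly when block 0 of every point in the orbit is a multiple of $v$. Up to scalars, the non-zero blocks in this position are the vectors $(cz)(\theta)$, for the $k$ visible roots $\theta$.

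If $k=2$, these two vectors are independent, because they give distinct points of the extended conic on $\li$. So $s=2$. If $k=1$, then $\theta^{q^3}$ is a root of $c$ in the same orbit, and so equals $\theta$. We may then take $v=(cz)(\theta)\in\Fqqq^2$, and $s=1$.
\end{proof}

\subsection{From 3-special curves to $\Fq$-conics}

\begin{lemma}\label{lem-converse}
A 3-special nrc which is not of type \XI\ or \XII\ corresponds to an $\Fq$-conic.
\end{lemma}

\begin{proof}
Write the curve as $\N_z$, as in Lemma~\ref{lem-param}, and let $r$ be its dimension. By Lemma~\ref{lem-count}, the visible roots have total multiplicity 2.

Suppose that some root $\theta$ of $c$ is not visible, so that $0<m_0<m$. Its orbit contains a visible root, also of multiplicity $m$. This forces $m=2$, $m_0=1$ and $k=1$. By (\ref{eq-point}) and (\ref{eq-tangent}),
\begin{equation}\label{eq-bad1}
\text{block 0 vanishes at the repeated point $P_\theta$ but not along its tangent.}
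\end{equation}
As $w(P_\theta)<3$ and $w(P_\theta)o(P_\theta)=3$, we have $w(P_\theta)=1$ and $o(P_\theta)=3$. So $r=6$ and the curve is of type \XII, a contradiction. Hence every root of $c$ is visible, and $\deg c=2$.

Suppose that $x,y,1$ are linearly dependent. A relation over $\Fqqq$ is the equation of a line other than $\li$, and $\nu$ satisfies this equation and its conjugates. So
\begin{equation}\label{eq-bad2}
\text{$\N_z$ lies in a 3-space that meets $\si$ in a spread plane.}
\end{equation}
Then $r\leq3$, and each point at infinity has $s=1$, so $wo=3$. An orbit with $w=1$ and $o=3$ would use up all the points at infinity and give total weight 3. So each point has weight 3, whence $r=2$ and the curve is of type \XI, a contradiction.

Thus $x,y,1$ span the 3-dimensional space $L(c)$, and $\C_z$ is an $\Fq$-conic by Lemma~\ref{lem-param}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

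By Lemmas~\ref{lem-forward} and \ref{lem-converse}, it remains only to check that an nrc $\N$ corresponding to an $\Fq$-conic is the curve $\N_z$ of Lemma~\ref{lem-forward}. Let $\N_z$ have dimension $r$ and $\rho$ real points at infinity. Real points have weight 3, so $r+\rho\leq6\leq q-2$. Hence $\N_z$ has $q+1-\rho\geq r+3$ affine points, and they all lie on $\N$. They span an $r$-space, so $\N$ has dimension at least $r$. Any $r+2$ of them are dependent, so $\N$ has dimension at most $r$. Result~\ref{res-unique} now gives $\N=\N_z$. \hfill$\square$

\subsection{The two exceptions are necessary}\label{sec-ex}

The examples in this section are not needed for the proof. Fix $\omega\in\Fqqq\setminus\Fq$.

\emph{Type \XI.} Let $z=\big(t^{-1}+\omega(t-1)^{-1},\,0\big)$. Then $h=t(t-1)$ and the coordinates of $\nu$ span $L(h)$. So $\N_z$ is a conic with two real points at infinity, each having $w=3$ and $o=s=1$. It is 3-special, but $\C_z$ lies on the line $y=0$. The proof of \cite[Lemma 6.5]{BJW} tacitly assumes that this type does not occur.

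\emph{Type \XII.} Compare the pairs
$$z=\left(\frac1{(t-\omega)^2},\ \frac1{t-\omega}\right)\qquad\text{and}\qquad
\tilde z=\left(\frac1{(t-\omega)^2},\ \frac1{t-\omega^q}\right).$$
For both, $h=\prod_{i=0}^2(t-\omega^{q^i})^2$, and the seven coordinates are the partial fraction basis of $L(h)$. So both give 6-dim nrcs. Each meets $\si$ twice at $P=(1,0;0,0;0,0;0)\in g$ and twice at each conjugate of $P$, so both are 3-special.

The set $\C_z$ is an $\Fq$-conic. However, the $q+1$ points of $\C_{\tilde z}$ lie on the absolutely irreducible cubic $x(1+(\omega^q-\omega)y)^2=y^2$, so by B\'ezout's theorem at most six of them lie on a conic. Thus no condition on the points at infinity and their multiplicities alone can characterise $\Fq$-conics. The proof of \cite[Lemma 6.2]{BJW} identifies two curves by means of nine common points, but in this situation only six of those points are distinct.

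\section{Conclusion}\label{sec-conc}

In \cite[Section 7]{BJW} it is conjectured that the characterisation extends to $\PG(2,q^n)$, represented in $\PG(2n,q)$ by a regular $(n-1)$-spread. Define \emph{$n$-special} as in Definition~\ref{def-special}, with $n$ and $2n$ in place of 3 and 6. The conjecture holds once the analogues of \XI\ and \XII\ are excluded.

\begin{theorem}
Let $n\geq2$ and $q\geq2n+2$. Every $\Fq$-conic of $\PG(2,q^n)$ corresponds to an nrc of $\PG(2n,q)$. An nrc $\N$ corresponds to an $\Fq$-conic if and only if it is $n$-special and
\begin{itemize}
\item[\rm(a)] $\N$ lies in no $n$-space that meets $\si$ in a spread element;
\item[\rm(b)] at each repeated point $P$ at infinity, the tangent to $\N$ lies in the span of the $w(P)$ transversal lines whose span contains $P$.
\end{itemize}
\end{theorem}

\begin{proof}
Use $n$ blocks and the field $\mathbb F_{q^n}$. Condition (b) says that a block vanishing at a repeated point vanishes along its tangent. Section~\ref{sec-prelim}, Lemma~\ref{lem-count} and the proof of Lemma~\ref{lem-forward} hold with 3 and 6 replaced by $n$ and $2n$, and that proof establishes (a) and (b). In the proof of Lemma~\ref{lem-converse}, the two contradictions now come earlier: (\ref{eq-bad1}) contradicts (b), and (\ref{eq-bad2}) contradicts (a). Finally, real points have weight $n\geq2$, so the uniqueness argument applies with $r+\rho\leq2n\leq q-2$.
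\end{proof}

The converse in this proof never uses that the points are $\S$-good. So for a curve satisfying (a) and (b), that requirement follows from the total weight being $2n$.

\end{document}
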